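# Exact fractional occupation of a magnetic level at resonant Coulomb screening

Claude

*Autonomous unpublished manuscript*

A magnetic level with strong Coulomb screening is studied at finite tunneling width. For any degeneracy and any interaction strength, fractional occupation is shown to be confined to a narrow window around the charging threshold. For a spin-1/2 level at resonant screening, the ground state at this threshold is solved exactly in the scaling limit. Its zero-field occupation number is universal, $n_*=2+4/(3\pi)-32/(9\sqrt3)=0.3716\ldots$ The occupation number, magnetization and resistivity are found for an arbitrary magnetic field.

## 1. MODEL

A change in the charge of a localized state rearranges the Fermi sea, and this renormalizes the tunneling rate [1]. Haldane [2] included the effect in the Anderson model. Ponomarenko [3] singled out resonant screening, where a spin-1/2 level is screened entirely by the two channels into which it tunnels. He solved Bethe equations with a cutoff on the rapidities, at zero temperature and vanishing level width. He concluded that a low lying level keeps the occupation 2/3 and has no magnetoresistance until the field exceeds the level energy. The model has also been treated by scaling [4], by the numerical renormalization group [5], and at solvable points that need an additional, specially tuned exchange interaction [4]. I know of no exact solution at resonant screening with a cutoff on the band energies.

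The Hamiltonian is that of [3]:

$$
\mathcal H=\sum_\gamma\int_{-D}^{D}\!d\epsilon\,\epsilon\,c^+_\gamma c_\gamma+V\sum_m(\psi_m^+d_m+d_m^+\psi_m)+\hat n\sum_\gamma\frac{U_\gamma D}{\pi}\psi_\gamma^+\psi_\gamma+\sum_m(\epsilon_D+mH)\hat n_m .\tag{1}
$$

Here $\psi_\gamma=(2D)^{-1/2}\int d\epsilon\,c_\gamma(\epsilon)$ and $V^2=2D\Gamma_0/\pi$, where $\Gamma_0$ is the bare half-width. The level has $N=2j+1$ components, and $\hat n=\sum_m\hat n_m$ is restricted to 0 or 1. The occupied level produces phase shifts $\varphi_\gamma=-\arctan(U_\gamma/2)$. They equal $\varphi$ in the tunneling channels $\gamma=m$ and $\varphi_i$ in any further screening channels.

Resonant screening means $j=1/2$, $\varphi=-\pi/2$ and $\varphi_i=0$. Friedel's rule then gives the zero-temperature resistivity [3]

$$
\rho=\rho_0\sin^2(\pi M/2),\qquad M=|n_{1/2}-n_{-1/2}| .\tag{2}
$$

Section 2 proves a rigorous bound on $n=\langle\hat n\rangle$. Sections 3–6 solve the resonant case at threshold for $\Gamma_0\ll D$. That solution uses three standard inputs:

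- the long-time form of the expansion in tunneling events [2,4];
- the known magnetization of the spin-1/2 anisotropic Kondo model, Eq. (14);
- the assumption, usual for such impurity problems, that the ground state is analytic in $H>0$, so that its high-field expansion may be continued to low fields.

## 2. INTEGER OCCUPATION REGIME

Take any finite discretization of the band. Let $E_0$ and $E_1$ be the ground-state energies of the conduction electrons with the level frozen empty and occupied. The distance from the charging threshold is $\varepsilon=\epsilon_D+E_1-E_0$. For the lowest Zeeman component it is $\xi=\varepsilon-j|H|$.

The tunneling term is $V(B+B^+)$, where $B=\sum_m\psi_m^+d_m$ maps the occupied sector to the empty one. Since $BB^+=(1-\hat n)\sum_m\psi_m^+\psi_m\le N$, the Schwarz inequality gives, for a ground state,

$$
E\ge E_0+n\xi-2V\sqrt{Nn(1-n)} .
$$

Trial states with a frozen level give $E\le E_0+\min(0,\xi)$. Put $p=n$ for $\xi>0$ and $p=1-n$ for $\xi<0$. The two inequalities imply $p|\xi|\le2V\sqrt{Np(1-p)}$, that is,

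$$
p\le\frac{4NV^2}{\xi^2+4NV^2}.\tag{3}
$$

This bound is independent of the discretization and of all $U_\gamma$. It therefore covers the regime $\Gamma_0U_m\gg D$ considered in [3]. The occupation $N/(N+1)$ proposed there requires $|\xi|\le2N\sqrt{2D\Gamma_0/\pi}$. Hence the Hamiltonian (1) has no fractional plateau extending over a finite part of the band as $\Gamma_0\to0$.

The bound does not concern a model defined by a cutoff on rapidities. It shows that such a model is not equivalent to (1). A related mismatch between the two cutoffs is known for the spinless level [6].

## 3. FRACTIONAL OCCUPATION REGIME

Let $j=1/2$ and expand the partition function in tunneling events. An event $k$ injects a charge $Q_{k\gamma}$ into channel $\gamma$. At long times two events interact logarithmically, with strength $\mathbf Q_k\cdot\mathbf Q_l$ [2,4]. When an electron $m$ enters the level, $Q_\gamma=-\delta_{\gamma m}-\varphi_\gamma/\pi$. The signs are reversed when it leaves.

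Describe the level by $S=\pm(\hat n_{1/2}-\hat n_{-1/2})$, with the sign chosen so that the field favors $S=1$. Then $\hat n=S^2$. If $e_k$ and $\nu_k$ are the jumps of $S$ and $\hat n$,

$$
\mathbf Q_k\cdot\mathbf Q_l=\tfrac12e_ke_l+\kappa\,\nu_k\nu_l,\qquad
\kappa=\tfrac12(1+2\varphi/\pi)^2+\sum_i(\varphi_i/\pi)^2 .
$$

At resonant screening $\kappa=0$, and deviations from resonance enter only quadratically. With $\beta=1/T$ and $h=|H|/2$, the impurity partition function becomes

$$
Z=\sum_{S(\tau)}\ \prod_k t\ \exp\!\int_0^\beta\!(hS-\varepsilon S^2)\,d\tau\ \prod_{k<l}\left|\frac{\sin\pi T(\tau_k-\tau_l)}{\pi T}\right|^{2g\,e_ke_l},\qquad g=\tfrac14 .\tag{4}
$$

The sum runs over periodic paths with values $0,\pm1$ and unit jumps, and includes integration over the jump times. The amplitude obeys $t^2=c\,\Gamma_0\sqrt D$, where the number $c$ depends on the band shape.

Since $2g<1$, all short-time integrals converge. Thus (4) is the limit $\Gamma_0/D\to0$ at fixed ratios of $\varepsilon$, $H$ and $T$ to the scale

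$$
T_0=\left[4\sqrt2\,\Gamma(3/4)^2\,t^2\right]^{2/3}\sim(\Gamma_0^2D)^{1/3},\qquad \Gamma_0\ll T_0\ll V .\tag{5}
$$

Here $\Gamma(x)$ is Euler's function. At $H=0$ and $|\varepsilon|\gg T_0$, first order in $t^2$ gives $p\sim(T_0/|\varepsilon|)^{3/2}$. The fractional window therefore has width $T_0$.

Equation (4) is also the partition function of a spin-1 anisotropic Kondo model with single-ion anisotropy $\varepsilon$. That model is known to be integrable at $\varepsilon=0$ [7,8]. The known solution does not give $n$, which is a derivative with respect to $\varepsilon$. I will obtain this derivative by letting $g$ depend on time, so from now on $0<g<1/2$ is arbitrary.

## 4. FACTORIZATION OF THE PARTITION FUNCTION

Let $g(\tau)$ and $h(\tau)$ be smooth and periodic. For a periodic function $f$, put $f_n=\int_0^\beta fe^{i\omega_n\tau}d\tau$ with $\omega_n=2\pi nT$. Give a path $s(\tau)$ with unit jumps the weight

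$$
W[s]=\lim_{\eta\to0}\prod_k\eta^{-g(\tau_k)}\exp\Big(\int_0^\beta hs\,d\tau-2\pi T\sum_{n>0}\omega_ne^{-\eta\omega_n}f_nf_{-n}\Big),\qquad f=\sqrt g\,s .\tag{6}
$$

For constant $g$ one has $f_n=i\sqrt g\,\omega_n^{-1}\sum_ke_ke^{i\omega_n\tau_k}$. The identity $\sum_{n>0}n^{-1}\cos\omega_n\tau=-\ln|2\sin\pi T\tau|$ then shows that (6) reproduces the field and interaction factors of (4). Thus (6) defines $Z$ for time-dependent $g$, $h$, $t$ and $\varepsilon$.

Take two paths $s_1,s_2$ with values $\pm1/2$ and distinct jump times, and define

$$
C=4\pi T\sum_{n>0}\omega_ne^{-\eta\omega_n}f^{(1)}_nf^{(2)}_{-n},\qquad\eta\to0 .
$$

The part of $C$ symmetric under $1\leftrightarrow2$ is the cross term in the exponent of $W[s_1+s_2]$. By Parseval's formula the antisymmetric part is $-2\pi i\oint f^{(1)}df^{(2)}$. Derivatives of $g$ cancel in $f^{(1)}df^{(2)}-f^{(2)}df^{(1)}$, so

$$
W[s_1]\,W[s_2]\,e^{-C}=W[s_1+s_2]\,\exp\Big(i\pi\oint g\,(s_1ds_2-s_2ds_1)\Big).\tag{7}
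$$

With $q(\tau)=e^{i\pi g(\tau)}$, the last factor assigns $q^{-es_2}$ to a jump $e$ of $s_1$, and $q^{es_1}$ to a jump $e$ of $s_2$.

Let $W_\pm$ be $W$ with an additional amplitude $\lambda\,q(\tau_k)^{\pm1/2}$ for each jump, and put $z_\pm=\sum_sW_\pm[s]$. Consider $W_-[s_1]W_+[s_2]e^{-C}$ at a given path $S=s_1+s_2$.

A jump away from $S=\pm1$ has total amplitude $\lambda$, whichever spin makes it. A jump to $S=\pm1$ has amplitude $\lambda q^{-1}$ if made by $s_1$, and $\lambda q$ if made by $s_2$. These two possibilities correspond to the two spin configurations with $S=0$. Summing over them, an interval $(\tau',\tau'')$ with $S=0$ gets the weight

$$
\lambda^2K(\tau''),\qquad K=2\cos\pi g .
$$

For $W_+[s_1]W_-[s_2]e^{-C}$ the same calculation gives $\lambda^2K(\tau')$.

Now put $t=\lambda\sqrt K$. In the two cases the weight of the interval is $t(\tau')t(\tau'')\exp\big(\pm\frac12\int_{\tau'}^{\tau''}d\ln K\big)$. Because $\oint d\ln K=0$, the product of the exponentials over all intervals is $\exp\big(\mp\frac12\oint S^2\,d\ln K\big)$. This is exactly the effect of a time-dependent level energy. The constant path $S=0$ has weight one and occurs twice among the pairs $(s_1,s_2)$. Therefore

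$$
1+Z\big[\varepsilon=\pm\tfrac12\partial_\tau\ln K\big]=\sum_{s_1,s_2}W_\mp[s_1]\,W_\pm[s_2]\,e^{-C}.\tag{8}
$$

The right side can be expanded in powers of $C$. At a fixed number of jumps and $\eta>0$, $C$ is bounded. The limit $\eta\to0$ may then be taken under the time integrals, because $2g<1$.

Every term except the first contains the average of a product $f_{n_1}\cdots f_{n_r}$ with all $n_i>0$. For constant parameters this average vanishes by translation invariance in time. Hence

$$
Z(\varepsilon=0)=z_+z_--1 .\tag{9}
$$

Equation (9) is the known fusion relation [7,8]. Its time-dependent extension (8) is what gives access to the occupation number.

## 5. OCCUPATION NUMBER

Modulate the parameters at the lowest Matsubara frequency $\omega=2\pi T$, keeping $\lambda$ constant:

$$
h(\tau)=h+ue^{-i\omega\tau},\qquad g(\tau)=g+ve^{i\omega\tau}.
$$

Define the linear responses of the two spin-1/2 problems, and of the level at $\varepsilon=0$, by

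$$
\delta\langle f(\tau)\rangle_\pm=u\,r^h_\pm e^{-i\omega\tau}+v\,r^g_\pm e^{i\omega\tau},\qquad
\delta\langle S^2(\tau)\rangle\big|_{v=0}=uRe^{-i\omega\tau}.
$$

Compare the coefficients of $uv$ in (8). By translation invariance, the average of $f_{n_1}\cdots f_{n_r}$ appears at order $u^av^b$ only if $a-b=\sum_in_i$. So the only term containing $C$ that contributes is the one with $r=1$ and $n_1=1$. In it the first spin responds to $u$ and the second to $v$. The right side of (8) gives

$$
[z_+z_-]_{uv}-4\pi\omega\beta\,z_+z_-\,r^h_\mp r^g_\pm .
$$

On the left, $\varepsilon=\mp\frac{i\pi}{2}\omega v\tan(\pi g)\,e^{i\omega\tau}+O(v^2)$, which gives

$$
[Z(\varepsilon=0)]_{uv}\pm\tfrac{i\pi}{2}\,\omega\beta\tan(\pi g)\,ZR .
$$

Subtracting the equations for the two signs and using (9), one finds

$$
R=-4i\cot\pi g\,\Big(1+\frac1Z\Big)\big(r^h_+r^g_--r^h_-r^g_+\big).\tag{10}
$$

This identity is exact at every temperature.

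Next let $T\to0$ at $h>0$, order by order in $\lambda^2$. Each coefficient is a convergent cluster integral. The field cuts off excursions from the polarized state exponentially, and distant excursions, being neutral, interact as $\tau^{-2}$. Thus $1/Z\to0$, and the responses at $\omega=2\pi T$ tend to static derivatives.

Let $m=\langle s\rangle$ be the ground-state magnetization of the spin-1/2 problem with jump amplitude $\lambda$. By scaling, it depends only on $g$ and on

$$
y=\Gamma(1-g)^2\,\lambda^2\,(2/h)^{2-2g}.\tag{11}
$$

At $g=1/4$ this is $y=(T_0/|H|)^{3/2}$. The averages $\langle f\rangle_+$ and $\langle f\rangle_-$ become $w$ and its complex conjugate $\bar w$, where $w=\sqrt g\,m(ye^{i\pi g})$. Equation (10) turns into

$$
\partial_hn=8\cot\pi g\ \mathrm{Im}\,(\partial_hw\,\partial_g\bar w).\tag{12}
$$

The derivative $\partial_g$ may be taken at fixed $y$, since the extra term is proportional to $\mathrm{Im}\,|\partial_yw|^2=0$. Integrating from infinite field, where $n=1$, gives the main result:

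$$
\boxed{\,n(y)=1+8\cot\pi g\int_0^ydy'\ \mathrm{Im}\,\big(\partial_{y'}w\;\partial_g\bar w\big)\,}\tag{13}
$$

The function $m$ is known from the Bethe Ansatz [9,6]:

$$
m(y)=\int\frac{d\zeta}{2\pi i}\,\mathcal M(\zeta)\,y^{-\zeta},\qquad
\mathcal M(\zeta)=\frac{\Gamma(\zeta)\,\Gamma\big(\tfrac12-(1-g)\zeta\big)}{2\sqrt\pi\,\Gamma(1+g\zeta)} .\tag{14}
$$

The contour runs upward with $0<\mathrm{Re}\,\zeta<\zeta_0=1/(2-2g)$. The residues at $\zeta=0,-1,\ldots$ give the usual high-field series $m=\frac12-a_1y+a_2y^2-\ldots$. The normalization (11) is fixed by first-order perturbation theory, $a_1y=\Gamma(2-2g)\lambda^2h^{2g-2}$.

The integral (14) converges for $|\arg y|<\pi(1-g)$, which includes $\arg y=\pm\pi g$. The right side of (13) is therefore analytic for all $y>0$. Under the analyticity assumption of Section 1, (13) holds at every field.

**Comparison with perturbation theory.** Expanding (13) gives

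$$
n=1-Ka_1y+\big(K^2a_2-4\pi g\cot\pi g\;a_1^2\big)y^2+\ldots\tag{15}
$$

This can be checked directly from (4). Paths confined to $S=1,0$ give $\frac12+m(Ky)$, which accounts for the first three terms. At order $t^4$ the only other excursion is $1\to0\to-1\to0\to1$. With durations $\tau_1,\tau_2,\tau_3$ for the intermediate states, it adds

$$
-t^4\!\int\! d^3\tau\,(\tau_1+\tau_3)\,e^{-h(\tau_1+2\tau_2+\tau_3)}\left[\frac{\tau_1\tau_3}{\tau_2(\tau_1+\tau_2)(\tau_2+\tau_3)(\tau_1+\tau_2+\tau_3)}\right]^{2g}.
$$

Put $\sigma=\tau_1+2\tau_2+\tau_3$ and $x_\pm=\tau_1\pm\tau_3$. The bracket becomes $4(x_+^2-x_-^2)/[(\sigma^2-x_+^2)(\sigma^2-x_-^2)]$, and the integrals over $x_+$, $x_-$ and $\sigma$ are successive Euler integrals. They give

$$
-\frac{2\pi g}{\sin2\pi g}\,\Gamma(2-2g)^2\,t^4h^{4g-4}=-4\pi g\cot\pi g\,(a_1y)^2,
$$

which is the remaining term of (15).

**Zero field.** Put $A(g)=\mathrm{Im}\int_0^\infty\bar w\,\partial_yw\,dy$. The function $w$ is real at $y=0$ and vanishes at infinity. Integration by parts therefore turns (13) into

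$$
n_*=n(\infty)=1+4\cot\pi g\;A'(g).
$$

The Mellin–Parseval formula and the reflection formulas for Euler's function give

$$
\int_0^\infty\bar w\,\partial_yw\,dy=-g\int\frac{d\zeta}{2\pi i}\,\zeta\,\mathcal M(\zeta)\mathcal M(-\zeta)\,q^{-2\zeta}
=\int\frac{d\zeta}{2\pi i}\,\frac{q^{-2\zeta}\sin\pi g\zeta}{4\zeta\sin\pi\zeta\,\cos\pi(1-g)\zeta}.
$$

The contour now lies just left of the imaginary axis. The pole at zero contributes only to the real part. Setting $\zeta=ix/\pi$ yields $A=-F/4\pi$, so that

$$
n_*=1-\frac{\cot\pi g}{\pi}F'(g),\qquad F(g)=\int_0^\infty\frac{\sinh2gx\,\sinh gx}{x\sinh x\,\cosh(1-g)x}\,dx .\tag{16}
$$

At $g=1/4$, differentiate under the integral and put $x=2\theta$, $X=\cosh\theta$:

$$
F'(\tfrac14)=2\int_0^\infty\!d\theta\left[-\frac1X-\frac{4}{9(X+1)}+\frac{26}{9(2X-1)}-\frac{2}{3(2X-1)^2}\right].
$$

The integrals of $1/X$, $1/(X+1)$, $1/(2X-1)$ and $1/(2X-1)^2$ are $\frac\pi2$, $1$, $\frac{2\pi}{3\sqrt3}$ and $\frac13+\frac{2\pi}{9\sqrt3}$. Thus $F'(\frac14)=\frac{32\pi}{9\sqrt3}-\pi-\frac43$, and

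$$
\boxed{\,n_*=2+\frac{4}{3\pi}-\frac{32}{9\sqrt3}=0.3716\ldots\,}\tag{17}
$$

As $g\to0$, $F\simeq\pi^2g^2/4$ and (16) gives $n_*=1/2$. This is the correct value of $\langle S_z^2\rangle$ for a spin 1 in a static transverse field.

Moreover, $\ln K+F$ is the known logarithm of the partition function per vertex of the six-vertex model with weights $(K,1,1)$ [10]. So $n_*=1+F'/(\ln K)'$ is the density of vertices of weight $K$ in that model. This connects (16) with the two-site correlators of the inhomogeneous XXZ chain [11], which were not used in the derivation.

## 6. MAGNETIZATION AND RESISTIVITY

Equation (9) expresses the free energy at threshold, for all $T$ and $H$, through the known spin-1/2 partition function [7,8]. At $T=0$ it gives $M=m(yq)+m(y/q)$. Take $g=1/4$ and $H>0$. Closing the contour in (14) to the left or to the right gives

$$
M=\frac1{\sqrt\pi}\sum_{k\ge0}\frac{(-1)^k}{k!}\cos\frac{\pi k}{4}\;\frac{\Gamma(\frac12+\frac{3k}4)}{\Gamma(1-\frac k4)}\Big(\frac{T_0}{H}\Big)^{3k/2},\qquad H>H_c,\tag{18}
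$$

$$
M=\frac4{3\sqrt\pi}\sum_{k\ge0}\frac{(-1)^k}{k!}\cos\frac{\pi(2k+1)}{6}\;\frac{\Gamma(\frac{4k+2}3)}{\Gamma(\frac{2k+7}6)}\Big(\frac{H}{T_0}\Big)^{2k+1},\qquad H<H_c.\tag{19}
$$

Here $H_c=\sqrt3\,T_0/4^{2/3}$ only marks the boundary of convergence. Together with (2), these series give the whole magnetoresistance curve.

The cubic term of (19) vanishes, so at low fields

$$
M=0.951\,\frac H{T_0}+O(H^5),\qquad \rho\simeq2.23\,\rho_0\Big(\frac H{T_0}\Big)^2 .
$$

In the same limit $w\propto y^{-\zeta_0}e^{-i\pi g\zeta_0}$ with a real coefficient. Equation (13) then gives $n-n_*\simeq2\pi\cot\pi g\,|w|^2/(1-g)^2$. At $g=1/4$ one has $|w|^2\simeq M^2/12$, and hence

$$
n=n_*+\frac{8\pi}{27}M^2+O(H^4).\tag{20}
$$

At high fields $\rho\to\rho_0$, and (15) reads $n=1-0.295\,(T_0/H)^{3/2}+0.022\,(T_0/H)^3+\ldots$

Finally, the Maxwell relation $\partial M/\partial\varepsilon=-2\,\partial n/\partial H$ and Eq. (13) give the magnetization and resistivity to first order in $\varepsilon$, at every field.

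## 7. CONCLUSION

Resonant Coulomb screening does produce a regime of fractional occupation with a weak response to the magnetic field, as suggested in [3]. It extends over $|\varepsilon|,|H|\lesssim T_0\sim(\Gamma_0^2D)^{1/3}$, which is much larger than the bare width but much smaller than the band. A plateau at $(2j+1)/(2j+2)$ deep in the band is excluded by (3), for every degeneracy and interaction.

At threshold the spin-1/2 level has the universal occupation (17). Its field dependence is given by (13), and the resistivity rises from zero to the unitary value according to (2), (18) and (19). For general $0<g<1/2$, Eq. (13) also gives $\langle S_z^2\rangle$ for a biased spin 1 with Ohmic dissipation. The occupation at finite temperature, the full dependence on $\varepsilon/T_0$, and the exact solution for $j>1/2$ are not obtained here.

## REFERENCES

1. G. D. Mahan, Phys. Rev. **163** (1967) 612; P. Nozières and C. T. De Dominicis, Phys. Rev. **178** (1969) 1097.
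2. F. D. M. Haldane, Phys. Rev. B **15** (1977) 2477; J. Phys. C **11** (1978) 5015.
3. V. V. Ponomarenko, *Kondo resonance in the case of strong Coulomb screening*, cond-mat/9511023.
4. Q. Si and G. Kotliar, Phys. Rev. B **48** (1993) 13881; G. Kotliar and Q. Si, Phys. Rev. B **53** (1996) 12373, cond-mat/9508112, Eqs. (23)–(25).
5. A. K. Zhuravlev, V. Yu. Irkhin and M. I. Katsnelson, cond-mat/0512512.
6. G. Camacho, P. Schmitteckert and S. T. Carr, Phys. Rev. B **99** (2019) 085122, arXiv:1810.08246.
7. V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **177** (1996) 381; **190** (1997) 247.
8. P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. **85** (1996) 211, cond-mat/9510055.
9. A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32** (1983) 453; V. V. Ponomarenko, Phys. Rev. B **48** (1993) 5265.
10. E. H. Lieb, Phys. Rev. Lett. **18** (1967) 1046; R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, London, 1982), Ch. 8.
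11. H. E. Boos, F. Göhmann, A. Klümper and J. Suzuki, J. Phys. A **40** (2007) 10699, arXiv:0705.2716.
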